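\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Pointwise Bounds and Blow-up for Systems of Semilinear Elliptic
Inequalities with Arbitrary Monotone Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
0\le-\Delta u\le f(v),\qquad 0\le-\Delta v\le g(u)
\]
near an isolated singularity, at the origin or at infinity, in $\R^n$,
$n\ge2$. For arbitrary continuous nondecreasing $f$ and $g$ we give a
necessary and sufficient condition for the existence of a priori pointwise
bounds, and we determine all such bounds. This answers two questions of
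Ghergu, Taliaferro and Verbitsky for monotone nonlinearities. For $n=2$ the
condition is that $\min\{f,g\}$ grow at most exponentially. For $n\ge3$ it is
an integral condition, which replaces the critical curve known for powers.
An example shows that the nonmonotone case cannot be reduced to the monotone
one by passing to envelopes.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{aligned}
0&\le-\Delta u\le f(v)\\
0&\le-\Delta v\le g(u)
\end{aligned}
\end{equation}
near an isolated singularity in $\R^n$, $n\ge2$. Throughout,
$f,g:(0,\infty)\to(0,\infty)$ are continuous, a \emph{solution} is a pair of
positive $C^2$ functions, and $B_r=B_r(0)$. A positive continuous function $h$
is a \emph{pointwise bound for $u$ at $0$} if every solution in
$B_1\setminus\{0\}$ satisfies $u(x)=O(h(|x|))$ as $x\to0$. Bounds at $\infty$,
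for solutions in $\R^n\setminus B_1$, and bounds for $v$ are defined in the
same way. Ghergu, Taliaferro and Verbitsky \cite{GTV} posed the following
problems.

\medskip
\noindent{\bf Question 1.} Which pairs $f,g$ admit pointwise bounds at $0$,
and what are the best bounds?

\medskip
\noindent{\bf Question 2.} Which pairs $f,g$ admit pointwise bounds at
$\infty$, and what are the best bounds?

\begin{rem}\label{rem1}
Put $\Gamma(r)=r^{2-n}$ if $n\ge3$ and $\Gamma(r)=\log\frac2r$ if $n=2$. The
pair $u=v=\Gamma(|x|)$ solves \eqref{sys}, so $\Gamma=O(h)$ for each pointwise
bound $h$ at $0$. As in \cite{GTV}, a function which is $O(\Gamma(|x|))$ as
$x\to0$ is called \emph{harmonically bounded}.
\end{rem}

The corresponding problems for one inequality were studied by Taliaferro
\cite{T1,T2,T3}. For the system with $n=2$, it is proved in \cite{GTV} that
$v$ is harmonically bounded if $\log^+g(t)=O(t)$, and that there are no bounds
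if $t^{-1}\log f(t)$ and $t^{-1}\log g(t)$ both tend to infinity. For $n\ge3$
that paper treats $f(t)=O(t^\lambda)$ and $g(t)=O(t^\sigma)$ with
$0\le\sigma\le\lambda$. It finds optimal bounds at $0$ when
$\lambda\le\frac n{n-2}$ or when $(\lambda,\sigma)$ is below the curve
\begin{equation}\label{curve}
\sigma=\frac2{n-2}+\frac n{n-2}\,\frac1\lambda ,
\end{equation}
and it shows that for pure powers there are none above this curve. The part of
the curve with $\lambda>\frac n{n-2}$ is left undecided. At infinity it gives
upper bounds below the curve, without deciding whether they are optimal.

Nonlocal and parabolic versions appear in \cite{GT1,GT2}, and Li \cite{Li}
found optimal power growth conditions for the regularity of $L^1$ solutions of
elliptic systems. A recent preprint of Ma and Zang \cite{MZ} concerns sharp
bounds and asymptotic profiles for Lane--Emden systems at the Serrin
threshold, which is the curve \eqref{curve}. We have not seen its full text,
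and we claim no priority for the case of pure powers on this curve at the
origin.

We answer Questions 1 and 2 in every dimension for all nondecreasing $f$ and
$g$. No growth, doubling or regular variation hypothesis is made. For
instance, when $n\ge3$, bounds at $0$ exist if and only if, for some $\ep>0$,
\[
\limsup_{t\to\infty}\frac1t\int_t^{\ep f(t)^{(n-2)/n}}
\frac{g(s)}{s^{n/(n-2)}}\,ds<\infty
\]
and the same holds with $f$ and $g$ exchanged. In that case $\min\{u,v\}$ is
harmonically bounded, although $\Gamma$ need not be a pointwise bound for
either component. For powers we obtain the optimal bounds at infinity, which
in several ranges are smaller than those of \cite{GTV}. We also find that on
the curve \eqref{curve} there are no bounds at $\infty$, in contrast with the
situation at $0$.

For nonmonotone $f$ and $g$ we obtain a sufficient condition and a necessary
condition (Remark \ref{rem2}), but not a characterization.
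Theorem \ref{nonmono} disproves the obvious candidate for one.

The upper bounds come from a local estimate, Theorem \ref{local}, whose
constants do not depend on $f$ or $g$. Its proof shows that the quantity
$\min\{\sup u,\sup v\}$ is halved when a ball is shrunk slightly, though the
component responsible may change from step to step. This is in the spirit of
De Giorgi's iteration and of the doubling lemma in \cite{PQS}. It takes the
place of the Wolff potential estimates and the Moser iteration in \cite{GTV}.
At each height where the halving argument is unavailable we build a
concentrated solution (Lemma \ref{bubble}), which is why the conditions are
exact. From \cite{T1,GTV} we take the use of the Brezis--Lions formula and the
device of placing sources on a sequence of disjoint balls. For $n=2$ we use,
as \cite{GTV} does, the inequality of Brezis and Merle \cite{BM}.

Sections \ref{s2} and \ref{s3} contain the statements. Section \ref{s4} is
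devoted to potential estimates and Section \ref{s5} to localization and to the
constructions. The proofs are completed in Sections \ref{s6} and \ref{s7}.

\section{Statement of two dimensional results}\label{s2}

Here and in Section \ref{s3}, each assertion about $u$ has a counterpart for
$v$, obtained by exchanging $f$ and $g$. When $n=2$, both questions are decided
by the condition
\begin{equation}\label{C2}
\log^+\min\{f(t),g(t)\}=O(t)\quad\text{as }t\to\infty .
\end{equation}

\begin{thm}\label{two0}
Let $n=2$ and let $f$ and $g$ be nondecreasing.
\begin{enumerate}[\rm(i)]
\item If \eqref{C2} holds and $(u,v)$ solves \eqref{sys} in a punctured
neighborhood of $0$, then $\min\{u,v\}$ is harmonically bounded and, for some
$K>0$,
\[
u(x)=O(\Gamma(|x|))+o\big(\log^+f(K\Gamma(|x|))\big)\quad\text{as }x\to0 .
\]
\item If \eqref{C2} holds, then $h$ is a pointwise bound for $u$ at $0$ if and
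only if, for every $K>0$,
\[
\Gamma(r)+\log^+f(K\Gamma(r))=O(h(r))\quad\text{as }r\to0 .
\]
\item If \eqref{C2} fails, then for every positive continuous $h$ there is a
$C^\infty$ solution in $B_1\setminus\{0\}$ with
$\limsup_{x\to0}\min\{u,v\}/h(|x|)=\infty$.
\end{enumerate}
\end{thm}

In case (ii) a pointwise bound does exist, for example
$\Gamma+\log^+f(\Gamma^2)$. Note that \eqref{C2} can hold when neither
$\log^+f$ nor $\log^+g$ is $O(t)$. The answer at infinity is the same.

\begin{thm}\label{twoinf}
Theorem \ref{two0} remains true if the singularity is moved to $\infty$,
$B_1\setminus\{0\}$ is replaced by $\R^2\setminus B_1$, and $\Gamma(r)$ is
replaced by $\log(2r)$.
\end{thm}

\section{Statement of three and higher dimensional results}\label{s3}

Let $n\ge3$ and put
\[
p=\frac n{n-2},\qquad \kappa=\frac2{n-2}=p-1 .
\]
For $\ep,t>0$ define
\[
I_{f,g}(\ep,t)=\int_t^{\ep f(t)^{1/p}}\frac{g(s)}{s^p}\,ds,\qquad
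I(\ep,t)=\max\{I_{f,g}(\ep,t),I_{g,f}(\ep,t)\}.
\]
An integral whose upper limit is below its lower limit is read as $0$.
Question 1 is decided by the condition
\begin{equation}\label{C0}
\text{for some }\ep>0,\qquad I(\ep,t)=O(t)\quad\text{as }t\to\infty .
\end{equation}

\begin{thm}\label{main0}
Let $n\ge3$ and let $f$ and $g$ be nondecreasing.
\begin{enumerate}[\rm(i)]
\item If \eqref{C0} holds and $(u,v)$ solves \eqref{sys} in a punctured
neighborhood of $0$, then $\min\{u,v\}$ is harmonically bounded and, for some
$K>0$,
\[
u(x)=O(\Gamma(|x|))+o\big(f(K\Gamma(|x|))^{1/p}\big)\quad\text{as }x\to0 .
\]
\item If \eqref{C0} holds, then $h$ is a pointwise bound for $u$ at $0$ if and
only if, for every $K>0$,
\begin{equation}\label{allb}
\Gamma(r)+f(K\Gamma(r))^{1/p}=O(h(r))\quad\text{as }r\to0 .
\end{equation}
\item If \eqref{C0} fails, then for every positive continuous $h$ there is a
$C^\infty$ solution in $\R^n\setminus\{0\}$ with
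$\limsup_{x\to0}\min\{u,v\}/h(|x|)=\infty$.
\end{enumerate}
\end{thm}

The function $\Gamma+f(\Gamma^2)^{1/p}$ always satisfies \eqref{allb}. If
$f(2t)=O(f(t))$, then $\Gamma+f(\Gamma)^{1/p}$ is the smallest function which
does, up to constants.

\begin{rem}\label{rem2}
Conditions \eqref{C2} and \eqref{C0} are unchanged when $f$ and $g$ are
multiplied by constants. Also, a positive superharmonic function in a punctured
ball is bounded away from zero near the center. So for arbitrary continuous $f$
and $g$, bounds at $0$ exist if $f=O(\bar f)$ and $g=O(\bar g)$ at infinity for
some nondecreasing pair $\bar f,\bar g$ satisfying the relevant condition. They
do not exist if some nondecreasing pair of minorants violates it.
\end{rem}

The next result lists some consequences of Theorem \ref{main0}.

\begin{cor}\label{cor0}
Let $n\ge3$ and let $f$ and $g$ be nondecreasing.
\begin{enumerate}[\rm(i)]
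\item Let $\lambda>p$ and $\sigma$ satisfy \eqref{curve}, and let
$f(t)=t^\lambda(\log t)^a$ and $g(t)=t^\sigma(\log t)^b$ for large $t$. Bounds
at $0$ exist if and only if $a+\lambda b\le0$. In that case
$u=o(f(\Gamma)^{1/p})$ and $v=O(\Gamma)$.
\item If $g(t)=t^{2/(n-2)}$, bounds at $0$ exist if and only if
$\log^+f(t)=O(t)$.
\item Consider the system $0\le-\Delta u$, $0\le-\Delta v\le g(u)$. If
$\int_1^\infty g(s)s^{-p}\,ds<\infty$, then $v$ is harmonically bounded.
Otherwise $v$ has no pointwise bound at $0$.
\item There are $f$ and $g$ for which bounds at $0$ exist, but $\Gamma$ is a
pointwise bound neither for $u$ nor for $v$.
\end{enumerate}
\end{cor}

By Remark \ref{rem2}, part (i) with $a=b=0$ extends \cite[Theorem 3.2]{GTV} to
the critical curve. Part (iii) is the sharp form of \cite[Theorem 3.5]{GTV},
where $g(t)=O(t^\sigma)$ with $\sigma<\kappa$. The behavior in (iv) does not
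occur for powers.

Question 2 is decided by the stronger condition
\begin{equation}\label{Cinf}
\text{for every }\ep>0,\qquad I(\ep,t)=o(t)\quad\text{as }t\to\infty .
\end{equation}
For $\theta>0$, call $t>0$ \emph{$\theta$-active} if
$\theta I(\theta^{1/p},t)\ge t$. Let $\tau(\theta)\in[0,\infty]$ be the
supremum of the $\theta$-active numbers, or $0$ if there are none. Directly
from the definitions,
\begin{equation}\label{equiv}
\eqref{C0}\iff\tau(\theta)<\infty\text{ for some }\theta,\qquad
\eqref{Cinf}\iff\tau(\theta)<\infty\text{ for all }\theta .
\end{equation}
Also $\tau(\theta)\ge1$ for large $\theta$. When $0<\tau(\theta)<\infty$ we set
\[
H_f(\theta)=\tau(\theta)+\big(\theta f(\tau(\theta))\big)^{1/p},\qquad
H_g(\theta)=\tau(\theta)+\big(\theta g(\tau(\theta))\big)^{1/p}.
\]

\begin{thm}\label{maininf}
Let $n\ge3$ and let $f$ and $g$ be nondecreasing.
\begin{enumerate}[\rm(i)]
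\item If \eqref{Cinf} holds and $(u,v)$ solves \eqref{sys} outside a compact
set, then for every $\ep>0$
\[
u(x)=o\big(H_f(\ep|x|^2)\big)\quad\text{as }|x|\to\infty .
\]
\item If \eqref{Cinf} holds, then $h$ is a pointwise bound for $u$ at $\infty$
if and only if $H_f(\ep r^2)=O(h(r))$ as $r\to\infty$ for some $\ep>0$.
\item If \eqref{Cinf} fails, then for every positive continuous $h$ there is a
$C^\infty$ solution in $\R^n\setminus\{0\}$ with
$\limsup_{|x|\to\infty}\min\{u,v\}/h(|x|)=\infty$.
\end{enumerate}
\end{thm}

Since $H_f$ is nondecreasing, it has a continuous majorant. Thus bounds at
$\infty$ exist exactly when \eqref{Cinf} holds. For powers the result is as
follows.

\begin{cor}\label{corinf}
Let $n\ge3$, $f(t)=(1+t)^\lambda$ and $g(t)=(1+t)^\sigma$, where
$0\le\sigma\le\lambda$. Put $D=n+2\lambda-(n-2)\lambda\sigma$. Bounds at
$\infty$ exist if and only if $D>0$. In that case let
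\[
h_2(r)=\begin{cases}
r^{\frac{2(n-2)}{n-(n-2)\sigma}},&\text{if $\sigma<\kappa$ or
$\sigma=\lambda=\kappa$,}\\
r^2\log r,&\text{if }\sigma=\kappa<\lambda,\\
r^{\frac{2(n-2)(\sigma+1)}D},&\text{if }\sigma>\kappa,
\end{cases}
\qquad h_1(r)=\big(r^2h_2(r)^\lambda\big)^{\frac{n-2}n}.
\]
Then all solutions satisfy $u=o(h_1(|x|))$ and $v=o(h_2(|x|))$ as
$|x|\to\infty$. A function $h$ is a pointwise bound for $u$ (resp.\ $v$) if and
only if $h_1=O(h)$ (resp.\ $h_2=O(h)$).
\end{cor}

Compared with \cite[Theorem 3.6]{GTV}, this lowers both exponents when
$0<\sigma<\kappa$. It also removes the logarithms when $\sigma=\lambda=\kappa$
and the loss of $\ep$ in the exponents when $\sigma>\kappa$.

One might expect a general continuous pair to behave like its least
nondecreasing majorant. Our last theorem shows that this is false.

\begin{thm}\label{nonmono}
Let $n\ge3$ and let $\Phi:(0,\infty)\to(0,\infty)$ be arbitrary. There is a
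continuous $f\ge1$ with $\limsup_{t\to\infty}f(t)/\Phi(t)=\infty$ such that,
for $g=f$, both components of every solution of \eqref{sys} in a punctured
neighborhood of $0$ are harmonically bounded.
\end{thm}

Indeed, take $\Phi(t)=t^p$ and let $\bar f$ be any nondecreasing majorant of
$f$. Whenever $\ep\bar f(t)^{1/p}\ge2t$ we have
$I_{\bar f,\bar f}(\ep,t)\ge(2t)^{-p}\bar f(t)\,t$. Hence the pair
$\bar f,\bar f$ violates \eqref{C0}.

\section{Potential estimates}\label{s4}

We write
\[
N\mu(x)=\omega\int\Gamma(|x-y|)\mu(y)\,dy,
\]
with $\omega=\omega(n)$ chosen so that $-\Delta N\mu=\mu$. When $n=2$ we have
$\omega=1/2\pi$, and $\mu$ will vanish outside $B_1$. Then $N\mu\ge0$ in
$\overline B_1$ whenever $\mu\ge0$. The first two lemmas are classical; see
\cite{H} for the last estimate in Lemma \ref{lin3} and \cite{BM} for
\eqref{BM}.

\begin{lem}\label{lin3}
Let $n\ge3$. There is $C_0=C_0(n)\ge\omega$ such that, for measurable $E$, for
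$s>0$, and for $\mu\ge0$ with $\int\mu\le m$,
\[
N\chi_E\le C_0|E|^{2/n},\qquad |\{N\mu>s\}|\le C_0(m/s)^p,\qquad
N\mu\le C_0\big(m^\kappa\|\mu\|_\infty\big)^{1/p}.
\]
\end{lem}

\begin{proof}
For given $|E|$, the value $N\chi_E(x)$ is largest when $E$ is a ball centered
at $x$. This gives the first estimate. If $E\subset\{N\mu>s\}$ has finite
measure, then $s|E|\le\int\mu N\chi_E\le Cm|E|^{2/n}$, which gives the second.
For the third, use $N\mu\le C(\|\mu\|_\infty\rho^2+m\rho^{2-n})$ with
$\rho^n=m/\|\mu\|_\infty$.
\end{proof}

\begin{lem}\label{lin2}
Let $n=2$, and let $\mu\ge0$ vanish outside $B_1$ and satisfy $\int\mu\le m$.
Then, with an absolute constant $C$,
\begin{gather}
N\mu(x)\le m(\ell+1)+Ce^{-\ell/2}\|\mu\|_{L^2(B_{e^{-\ell}}(x))}
\quad\text{for }x\in B_1,\ \ell\ge0,\label{split}\\
\int_{B_1}\exp(2\pi N\mu/m)\,dx\le8\pi .\label{BM}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{split}, split the integral at $|x-y|=e^{-\ell}$ and apply the
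Cauchy--Schwarz inequality to the inner part. For \eqref{BM} we may assume
$\int\mu=m$. By Jensen's inequality the integrand is then at most
$m^{-1}\int2|x-y|^{-1}\mu(y)\,dy$. Now integrate in $x$.
\end{proof}

The following observation is used in all dimensions.

\begin{lem}\label{iter}
Let $u$ and $v$ be continuous in $\overline B_R(x_0)$ and put
\[
w(r)=\min\Big\{\max_{\overline B_r(x_0)}u,\ \max_{\overline B_r(x_0)}v\Big\}.
\]
Let $t>0$ and let $\delta(s)>0$ satisfy $\sum_{j\ge1}\delta(2^jt)\le R/4$.
Suppose that, for $s\ge2t$ and $2\delta(s)<r\le R$,
\begin{equation}\label{halve}
w(r)\le s\quad\Longrightarrow\quad w(r-2\delta(s))\le s/2 .
\end{equation}
Then $w(R/2)\le t$.
\end{lem}

\begin{proof}
Choose $k$ with $w(R)\le2^kt$ and apply \eqref{halve} with
$s=2^kt,2^{k-1}t,\dots,2t$ in turn. The radius decreases by at most $R/2$ in
total.
\end{proof}

We now prove the main estimate.

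\begin{thm}\label{local}
For $n\ge3$ there is $C_*=C_*(n)\ge1$ with the following property. Let $f$ and
$g$ be nondecreasing, let $m>0$ and $M\ge0$, and let $\mu,\nu\ge0$ have
integrals over $\R^n$ at most $m$. Let $u$ and $v$ be positive and continuous
in $\overline B_R(x_0)$, and suppose that in this ball
\[
u\le M+N\mu,\qquad v\le M+N\nu,\qquad \mu\le f(v),\qquad \nu\le g(u).
\]
If $t$ is a real number such that
\begin{equation}\label{tcond}
t\ge\tau(C_*m^\kappa)\quad\text{and}\quad t\ge C_*(M+mR^{2-n}),
\end{equation}
then at least one of $u$ and $v$ is at most $t$ throughout $B_{R/2}(x_0)$.
Moreover
\begin{equation}\label{ucenter}
u(x_0)\le t+C_*\big(m^\kappa f(t)\big)^{1/p}.
\end{equation}
\end{thm}

\begin{proof}
Take $x_0=0$. All constants depend only on $n$, and $C_*$ is taken large.
Define $\delta(s)$ by $C_0m\,\delta(s)^{2-n}=s/8$. By \eqref{tcond} we have
$M\le t/8$ and
\[
\sum_{j\ge1}\delta(2^jt)=C(m/t)^{1/(n-2)}\le R/4 .
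\]
To verify \eqref{halve}, let $s\ge2t$, $\delta=\delta(s)$ and $w(r)\le s$. The
hypotheses are symmetric, so we may assume $v\le s$ in $\overline B_r$. Then
$\mu_1:=\mu\chi_{B_r}\le f(s)$. In $\overline B_{r-\delta}$ the potential of
$\mu-\mu_1$ is at most $\omega m\delta^{2-n}\le s/8$. Together with
Lemma \ref{lin3}, this gives
\begin{equation}\label{uloc}
u\le\frac s4+N\mu_1\ \text{ in }\overline B_{r-\delta},\qquad
N\mu_1\le T:=C_0\big(m^\kappa f(s)\big)^{1/p}.
\end{equation}

\emph{Case I: $T\le s/4$.} Then $u\le s/2$ in $\overline B_{r-\delta}$, and
\eqref{halve} holds.

\emph{Case II: $T>s/4$.} Let $k$ be the least nonnegative integer with
$2^ks\ge2T$. Then $2^{k+1}s\le8T$, and $u\le2^ks$ in $\overline B_{r-\delta}$.
Fix $x\in\overline B_{r-2\delta}$ and partition $B_\delta(x)$ into the sets
\[
E_0=B_\delta(x)\cap\{u\le s\},\qquad
E_i=B_\delta(x)\cap\{2^{i-1}s<u\le2^is\},\quad1\le i\le k .
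\]
For $i\ge1$, \eqref{uloc} gives $N\mu_1>2^{i-2}s$ on $E_i$. So by
Lemma \ref{lin3},
\[
|E_i|\le C\big(m/(2^is)\big)^p .
\]
This also holds for $i=0$, by the definition of $\delta$. On $E_i$ we have
$\nu\le g(2^is)$. The part of $\nu$ outside $B_\delta(x)$ contributes at most
$s/8$ to $N\nu(x)$. Since $2p/n=\kappa$, Lemma \ref{lin3} yields
\[
v(x)\le\frac s4+Cm^\kappa\sum_{i=0}^k\frac{g(2^is)}{(2^is)^\kappa}.
\]
As $g$ is nondecreasing,
\begin{equation}\label{dyad}
g(a)a^{-\kappa}\le2^p\int_a^{2a}g(z)z^{-p}\,dz\quad\text{for }a>0 .
\end{equation}
Hence
\[
v(x)\le\frac s4+C_1m^\kappa\int_s^{8T}g(z)z^{-p}\,dz .
\]
Put $\theta=C_*m^\kappa$, where $C_*\ge\max\{4C_1,(8C_0)^p\}$. The last term
is then at most $\frac14\theta I_{f,g}(\theta^{1/p},s)$. This is less than
$s/4$, because $s>\tau(\theta)$ is not $\theta$-active. So $v\le s/2$ in
$\overline B_{r-2\delta}$, and \eqref{halve} holds again.

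Lemma \ref{iter} now gives the first assertion. If $u\le t$ in $B_{R/2}$, then
\eqref{ucenter} is clear. Otherwise $\mu\le f(t)$ in $B_{R/2}$, and
\[
u(0)\le M+\omega m(R/2)^{2-n}+C_0\big(m^\kappa f(t)\big)^{1/p}.
\]
Together with \eqref{tcond}, this proves \eqref{ucenter}.
\end{proof}

\section{Preliminary lemmas}\label{s5}

\begin{lem}\label{loc}
Let $u$ be positive, $C^2$ and superharmonic near the singularity. Put
$R=|x_0|/4$ and $\mu=(-\Delta u)\chi_{B_{2R}(x_0)}$. There is a constant $K_0$,
independent of $x_0$, for which the following hold.
\begin{enumerate}[\rm(i)]
\item If the singularity is at $0$ and $n\ge2$, then $\int\mu\to0$ as
$x_0\to0$. For small $|x_0|$ we have $u\le K_0\Gamma(|x_0|)+N\mu$ in
$\overline B_R(x_0)$.
\item If the singularity is at $\infty$ and $n\ge3$, then
$\int\mu=o(|x_0|^{n-2})$ as $|x_0|\to\infty$. For large $|x_0|$ we have
$u\le K_0+N\mu$ in $\overline B_R(x_0)$.
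\end{enumerate}
\end{lem}

\begin{proof}
If $x\in\overline B_R(x_0)$ and $y\notin B_{2R}(x_0)$, then
$|x-y|\ge\max\{R,|y|/6\}$. Part (i) therefore follows from Lemma \ref{BL}. For
(ii), apply Lemma \ref{BL} to the Kelvin transform $|x|^{2-n}u(x/|x|^2)$ and
change variables back. For some $R_1$ we get
$\int_{|y|>R_1}|y|^{2-n}(-\Delta u)\,dy<\infty$ and
\[
u(x)=O(1)+\omega\int_{|y|>R_1}|x-y|^{2-n}(-\Delta u(y))\,dy
\quad\text{as }|x|\to\infty .
\]
Both assertions in (ii) follow.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{GTV}.

\begin{lem}\label{glue}
Suppose either that $0<4|x_{j+1}|\le|x_j|\le\frac12$ for all $j$, or that
$n\ge3$ and $|x_{j+1}|\ge4|x_j|\ge4$ for all $j$. Let
$0\le\mu_j\in C_c^\infty(B_{|x_j|/2}(x_j))$ satisfy
\[
\sum_j(1+|x_j|)^{2-n}\int\mu_j<\infty .
\]
Then $u=1+\sum_jN\mu_j$ is smooth in $\R^n\setminus\{0\}$, and
$-\Delta u=\sum_j\mu_j$, where the terms have disjoint supports. Also
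$u\ge1+N\mu_j$ for each $j$ (in $\overline B_1\setminus\{0\}$ if $n=2$).
\end{lem}

\begin{proof}
The balls are disjoint. A given compact subset of $\R^n\setminus\{0\}$ has a
neighborhood in which all but finitely many terms are harmonic, and the series
converges uniformly there. The last assertion holds because each term is
nonnegative.
\end{proof}

Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ in $B_{1/2}$.
For $m,\rho>0$, the function $\mu(x)=m\rho^{-n}\psi((x-x_0)/\rho)$ satisfies
$\mu\le m\rho^{-n}$ and $\int\mu\le|B_1|m$. In $B_\rho(x_0)$ it also satisfies
\begin{equation}\label{bump}
N\mu\ge\begin{cases}c(n)\,m\rho^{2-n},&n\ge3,\\
\frac m8\log\frac1\rho,&n=2,\ \rho<1 .\end{cases}
\end{equation}
We call $\mu$ the \emph{$(m,\rho)$-bump at $x_0$}.

The following lemma is the converse of Theorem \ref{local}.

\begin{lem}\label{bubble}
Let $n\ge3$, let $f$ and $g$ be nondecreasing, and let $t$ be $\theta$-active.
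Put $m=\theta^{1/\kappa}$ and $\delta=(m/t)^{1/(n-2)}$. Then, with $C=C(n)$,
there are nonnegative $\mu,\nu\in C_c^\infty(B_{C\delta})$ with integrals at
most $Cm$ such that
\[
\mu\le f(N\nu),\qquad \nu\le g(N\mu)\qquad\text{in }\R^n,
\]
\[
N\mu(0)\ge\max\{t,(\theta f(t))^{1/p}\},\qquad
N\nu(0)\ge\max\{t,(\theta g(t))^{1/p}\}.
\]
\end{lem}

\begin{proof}
By symmetry we may assume $J:=\theta I_{f,g}(\theta^{1/p},t)/t\ge1$. In
particular $T:=(\theta f(t))^{1/p}>t$. Let $\rho=(m/T)^{1/(n-2)}$, so that
$\rho<\delta$ and $\rho^nf(t)=m$. Put
\[
W(x)=m\max\{|x|,\rho\}^{2-n},\qquad \mu_0=f(t)\chi_{B_\rho}.
\]
Then $W\ge t$ in $B_\delta$, $W(0)=T$, and $\int\mu_0=|B_1|m$. We also have
$N\mu_0\ge cW$, where $c$ denotes a small positive constant depending only on
$n$.

Next let $\nu_1=J^{-1}g(W)\chi_{\{\rho<|x|<\delta\}}$. The substitution
$z=m|y|^{2-n}$ gives
\[
\int\nu_1(y)|y|^{2-n}dy=\frac{n|B_1|}{n-2}\,\frac\theta J\int_t^Tg(z)z^{-p}\,dz
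=p|B_1|\,t .
\]
It follows that $\int\nu_1\le p|B_1|t\delta^{n-2}=p|B_1|m$. Since
$|x-y|\le2|y|$ for $|x|\le\rho<|y|$, it also follows that $N\nu_1\ge ct$ in
$B_\rho$.

If $\theta g(t)\le t^p$, let $\nu_2=0$. Otherwise let
$\nu_2=g(t)\chi_{B_{\rho'}}$, where $\rho'=(m/g(t))^{1/n}<\delta$. In the
latter case $\int\nu_2=|B_1|m$ and $N\nu_2(0)\ge c(\theta g(t))^{1/p}$. Set
$\nu_0=\max\{\nu_1,\nu_2\}$. Then $\nu_0\le g(W)\chi_{B_\delta}$ and
\begin{equation}\label{three}
N\mu_0\ge cW\text{ in }B_\delta,\quad N\nu_0\ge ct\text{ in }B_\rho,\quad
N\nu_0(0)\ge c\max\{t,(\theta g(t))^{1/p}\}.
\end{equation}

The functions $\mu_0$ and $\nu_0$ are bounded and lower semicontinuous. So they
can be approximated in $L^1$ from below by nonnegative functions
$\tilde\mu\in C_c^\infty(B_\rho)$ and $\tilde\nu\in C_c^\infty(B_\delta)$. By
Lemma \ref{lin3} the potentials converge uniformly. We may therefore assume
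that $\tilde\mu$ and $\tilde\nu$ satisfy \eqref{three} with $c/2$ in place of
$c$.

Finally let $L^2=2/c$, $\mu(x)=\tilde\mu(x/L)$ and $\nu(x)=\tilde\nu(x/L)$.
This dilation multiplies the potentials by $L^2$ and the integrals by $L^n$.
On the support of $\mu$ we get $\mu\le f(t)\le f(N\nu)$. On the support of
$\nu$ we get $\nu(x)\le g(W(x/L))\le g(N\mu(x))$. The bounds at $0$ follow from
\eqref{three}.
\end{proof}

\section{Proofs of two dimensional results}\label{s6}

\begin{proof}[Proof of Theorems \ref{two0} and \ref{twoinf}]
Inversion in the unit circle turns solutions of \eqref{sys} near $\infty$ into
solutions of
\begin{equation}\label{wsys}
0\le-\Delta u\le|x|^{-4}f(v),\qquad 0\le-\Delta v\le|x|^{-4}g(u)
\end{equation}
near $0$, and conversely. Every solution of \eqref{sys} in
$\overline B_1\setminus\{0\}$ also solves \eqref{wsys}. It is thus enough to
prove the upper bounds for \eqref{wsys}, and to construct the examples for
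\eqref{sys} in $\overline B_1\setminus\{0\}$.

\medskip
\emph{Part} (i). Choose $a\ge1$ and $s_0\ge1$ such that
$\min\{f(s),g(s)\}\le e^{as}$ for $s\ge s_0$. Apply Lemma \ref{loc}(i) to $u$
and to $v$, obtaining $R$, $K_0$ and functions $\mu$ and $\nu$. Their integrals
are at most some $m=m(x_0)>0$ which tends to $0$ with $x_0$. Put
$t=K\Gamma(|x_0|)$, where $K=8K_0+4$. In $\overline B_R(x_0)$ we then have
\[
u\le\frac t8+N\mu,\qquad v\le\frac t8+N\nu,\qquad
\mu\le e^tf(v),\qquad \nu\le e^tg(u).
\]
Below, $C$ denotes absolute constants. We take $|x_0|$ so small that
\[
t\ge s_0,\qquad t\ge8C,\qquad m\le\frac1{40a},\qquad
\sum_{j\ge1}e^{-2^jt}\le\frac R4 .
\]
The last condition can be met because $e^{-t}\le(|x_0|/2)^4$.

We verify \eqref{halve} with $\delta=\delta(s)=e^{-s}$. Let $s\ge2t$ and
suppose, by symmetry, that $v\le s$ in $\overline B_r(x_0)$. Put
\[
T=\max\{s,\ a^{-1}\log f(s)\}.
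\]
Then $\mu\le e^{2aT}$ in $\overline B_r(x_0)$. By \eqref{split} with
$\ell=4aT$,
\[
u\le\frac t8+m(4aT+1)+C\le\frac T2\quad\text{in }\overline B_{r-\delta}(x_0).
\]
If $T=s$, this proves \eqref{halve}.

Suppose $T>s$. For $s\le z<T$ we have $f(z)\ge f(s)=e^{aT}>e^{az}$, and hence
$g(z)\le e^{az}$. In $\overline B_{r-\delta}(x_0)$ we may take
$z=\max\{u,s\}$, which is at most $s+N\mu$. This gives
$\nu\le e^{2as}e^{aN\mu}$ there. So by \eqref{BM},
\[
\|\nu\|_{L^2(B_{r-\delta}(x_0))}\le Ce^{2as}.
\]
Now \eqref{split} with $\ell=4as$ yields
\[
v\le\frac t8+m(4as+1)+C\le\frac s2\quad\text{in }\overline B_{r-2\delta}(x_0),
\]
and \eqref{halve} holds in this case too.

By Lemma \ref{iter}, either $u\le t$ or $v\le t$ in $B_{R/2}(x_0)$. In the
second case $\mu\le e^tf(t)$ in that ball. Then \eqref{split} with
$\ell=2(t+\log^+f(t))$ gives $u(x_0)\le t+2m\log^+f(t)$. As $m\to0$, part (i)
follows.

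\medskip
\emph{Part} (ii). Sufficiency follows from (i). Conversely, let $h$ be a
pointwise bound. Then $\Gamma=O(h)$ by Remark \ref{rem1}. Suppose that
$\log^+f(K\Gamma)\ne O(h)$ for some $K$. We can then choose $x_j\to0$ as in
Lemma \ref{glue} so that, with $r_j=|x_j|$,
\[
\ell_j:=\log^+f(K\Gamma(r_j))\ge4^jh(r_j),\qquad
\rho_j:=e^{-\ell_j/2}\le r_j/2 .
\]
Let $\mu_j$ be the $(2^{-j},\rho_j)$-bump at $x_j$, and put
$u=1+\sum N\mu_j$ and $v=2K\Gamma(|x|)$. In $B_{r_j/2}(x_j)$ we have
$v\ge K\Gamma(r_j)$, so $\mu_j\le e^{\ell_j}\le f(v)$. Hence $(u,v)$ solves
\eqref{sys}. But $u(x_j)\ge2^jh(r_j)/16$ by \eqref{bump}, a contradiction.

\medskip
\emph{Part} (iii). Let $F=\min\{f,g\}$, $|x_j|=4^{-j}$ and $m_j=2^{-j}$. Since
\eqref{C2} fails, we can choose $t_j\ge jh(|x_j|)$ with
\[
\log F(t_j)\ge16t_j/m_j,\qquad \rho_j:=e^{-8t_j/m_j}\le|x_j|/2 .
\]
Let $\mu_j$ be the $(m_j,\rho_j)$-bump at $x_j$ and let $u=v=1+\sum N\mu_j$. In
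$B_{\rho_j}(x_j)$ we have $u\ge t_j$ by \eqref{bump}, and so
$\mu_j\le\rho_j^{-2}\le F(t_j)\le F(u)$. This is the required solution.
\end{proof}

\section{Proofs of three and higher dimensional results}\label{s7}

\begin{proof}[Proof of Theorem \ref{main0}]
(i) By \eqref{equiv}, $\tau(\theta_0)<\infty$ for some $\theta_0$. By
Lemma \ref{loc}(i), the hypotheses of Theorem \ref{local} hold with
$R=|x_0|/4$, $M=K_0\Gamma(|x_0|)$ and $m=m(x_0)\to0$. For small $|x_0|$ we have
$m\le1$ and $C_*m^\kappa\le\theta_0$, and $\tau$ is nondecreasing. So
$t=K\Gamma(|x_0|)$ satisfies \eqref{tcond} for small $|x_0|$ if
$K=C_*(K_0+4^{n-2})$. Theorem \ref{local} now gives (i).

\smallskip
(ii) Sufficiency follows from (i). Conversely, let $h$ be a pointwise bound, so
that $\Gamma=O(h)$. Suppose that \eqref{allb} fails for some $K$. Choose
$x_j\to0$ as in Lemma \ref{glue} so that $r_j=|x_j|$ and
$A_j=f(K\Gamma(r_j))$ satisfy
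\[
A_j^{1/p}\ge4^jh(r_j),\qquad A_j\ge(2/r_j)^n .
\]
Let $m_j=2^{-j}$ and $\rho_j=(m_j/A_j)^{1/n}\le r_j/2$, and let $\mu_j$ be the
$(m_j,\rho_j)$-bump at $x_j$. Put $u=1+\sum N\mu_j$ and
$v=2^{n-2}K\Gamma(|x|)$. Then $\mu_j\le A_j\le f(v)$ in $B_{r_j/2}(x_j)$, so
$(u,v)$ solves \eqref{sys}. By \eqref{bump},
\[
u(x_j)\ge c\,m_j^{2/n}A_j^{1/p}\ge c\,2^jh(r_j),
\]
a contradiction.

\smallskip
(iii) By \eqref{equiv}, $\tau(\theta)=\infty$ for all $\theta$. Let
$|x_j|=4^{-j}$ and $m_j=2^{-j}$. Choose an $m_j^\kappa$-active number
$t_j\ge jh(|x_j|)$ so large that the functions given by Lemma \ref{bubble} are
supported in $B_{|x_j|/2}$. Translate them to $x_j$ and call them $\mu_j$ and
$\nu_j$. By Lemma \ref{glue} and the monotonicity of $f$ and $g$, the pair
\begin{equation}\label{pair}
u=1+\sum_jN\mu_j,\qquad v=1+\sum_jN\nu_j
\end{equation}
solves \eqref{sys}. It satisfies $\min\{u(x_j),v(x_j)\}\ge t_j$.
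\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0}]
If $g(t)=o(t^p)$, then $I_{g,f}(\ep,t)=0$ for large $t$, and only $I_{f,g}$
matters in \eqref{C0}. If bounds exist in this case, then $v=O(\Gamma)$ by
Theorem \ref{main0}(i).

(i) Here $\sigma-\kappa=p/\lambda\in(0,1)$, so $\sigma<p$. For each $\ep$, the
integral $I_{f,g}(\ep,t)$ is comparable with $t(\log t)^{b+a/\lambda}$ as
$t\to\infty$.

(ii) Here $I_{f,g}(\ep,t)=\log^+(\ep f(t)^{1/p}/t)$.

(iii) Suppose the integral converges. Then $g(t)=o(t^\kappa)$ by \eqref{dyad},
and \eqref{C0} holds for every $f$. Given a solution, choose a continuous
nondecreasing $f>0$ with $-\Delta u\le f(\Gamma(|x|))$ near $0$. Then
$(u,v+\Gamma)$ solves \eqref{sys} near $0$, and so $v=O(\Gamma)$. If the
integral diverges, choose $f$ so large that $I_{f,g}(1/t,t)\ge t^2$ for
$t\ge1$. Then \eqref{C0} fails, and Theorem \ref{main0}(iii) applies.

(iv) Let $a_1=2$ and $a_{j+1}=a_j^7$. Let $f=1$ on $(0,a_1]$ and $f=a_j^{2p}$
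on $[2a_j,a_{j+2}]$ for odd $j$, with linear interpolation in between. Define
$g$ in the same way from the even indices, with $g=1$ on $(0,a_2]$. Let $j\ge3$
be odd and let $a_j\le t\le a_{j+2}$. Then $f(t)^{1/p}\le a_j^2<a_{j+1}$. Since
$p\le3$, we also have $g\le a_{j-1}^{2p}\le t$ on $(0,a_{j+1}]$. So
$I_{f,g}(1,t)\le t\int_1^\infty s^{-p}ds$, and the same argument applies to
$I_{g,f}$. Thus \eqref{C0} holds. Neither $f$ nor $g$ is $O(t^p)$, so
\eqref{allb} fails for $h=\Gamma$ for both components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maininf}]
Let $L\ge1$. If $t$ is $\theta$-active, then $Lt$ is $L^p\theta$-active, as one
sees by substituting $s=Lz$ and using the monotonicity of $f$ and $g$. Hence,
under \eqref{Cinf} and for large $\theta$,
\begin{equation}\label{scale}
\tau(L^p\theta)\ge L\tau(\theta),\qquad H_f(L^p\theta)\ge LH_f(\theta).
\end{equation}
In particular $\tau(\theta)\to\infty$ as $\theta\to\infty$.

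\smallskip
(i) Fix $\ep>0$. Put $\theta=\ep|x_0|^2$ and define $m$ by
$C_*^pm^\kappa=\theta$, so that $m$ is a fixed multiple of $|x_0|^{n-2}$. By
Lemma \ref{loc}(ii), the hypotheses of Theorem \ref{local} hold for large
$|x_0|$ with this $m$, with $R=|x_0|/4$ and with $M=K_0$. Since $M+mR^{2-n}$ is
constant, $t=\tau(\theta)$ satisfies \eqref{tcond} for large $|x_0|$. Then
\eqref{ucenter} reads $u(x_0)\le H_f(\ep|x_0|^2)$. As $\ep$ is arbitrary,
\eqref{scale} turns this into the stated little-$o$ estimate.

\smallskip
(ii) Sufficiency follows from (i). Suppose that $H_f(\ep r^2)\ne O(h(r))$ for
every $\ep$. Choose $x_j\to\infty$ as in Lemma \ref{glue} so that $r_j=|x_j|$
and $\theta_j=4^{-j}r_j^2$ satisfy $H_f(\theta_j)\ge jh(r_j)$. We may take each
$t_j=\tau(\theta_j)$ as large as we please. By continuity, $t_j$ is
$\theta_j$-active. In Lemma \ref{bubble} we then have
\[
m_j=(2^{-j}r_j)^{n-2},\qquad \delta_j=2^{-j}r_jt_j^{-1/(n-2)} .
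\]
So the resulting functions, translated to $x_j$, satisfy the hypotheses of
Lemma \ref{glue}. The solution \eqref{pair} has
$u(x_j)\ge\frac12H_f(\theta_j)\ge\frac j2h(r_j)$. Hence $h$ is not a pointwise
bound.

\smallskip
(iii) By \eqref{equiv}, $\tau(\theta)=\infty$ for some $\theta$. Let
$|x_j|=4^j$ and choose sufficiently large $\theta$-active numbers
$t_j\ge jh(|x_j|)$. The integrals in Lemma \ref{bubble} are bounded
independently of $j$, so Lemma \ref{glue} applies. Then \eqref{pair} is the
required solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corinf}]
Only large $\theta$ and $t\ge1$ matter. Replacing $f$ and $g$ by $t^\lambda$
and $t^\sigma$ changes $\theta$ by at most a constant factor, so we work with
these powers. Put
\[
T=(\theta t^\lambda)^{1/p},\qquad S=(\theta t^\sigma)^{1/p}\le T,\qquad
J=\frac\theta t\int_t^Ts^{\sigma-p}ds .
\]
Then $J\le CQ$ always, and $J\ge Q/C$ when $T\ge2t$, where
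\[
Q=\begin{cases}
\theta t^{\sigma-p},&\sigma<\kappa,\\
\theta t^{-1}\log^+(T/t),&\sigma=\kappa,\\
\theta^{(\sigma+1)/p}\,t^{-D/n},&\sigma>\kappa .
\end{cases}
\]
If $D\le0$, then $\sigma>\kappa$ and $\lambda\ge p$. For large $\theta$ every
$t\ge1$ is therefore $\theta$-active, and there are no bounds.

Let $D>0$, so that $\sigma<p$. Put $t_0=\theta^{1/(p-\sigma)}$ and
$t_1=h_2(\sqrt\theta)$. We have $t_1\ge t_0$, with equality if $\sigma<\kappa$
or $\sigma=\lambda$. For $\sigma>\kappa$ this follows from the identity
\[
(n-2)(\sigma+1)(p-\sigma)-D=(\lambda-\sigma)\big((n-2)\sigma-2\big).
\]
For $t\ge t_0$ we have $S\le t$, so $t$ is active only if $J\ge1$. The formulas
for $Q$ then give $\tau(\theta)\le Ct_1$.

For the reverse inequality, take $t=ct_1$ with $c$ small and fixed. If
$\sigma<\kappa$ or $\sigma=\lambda$, then $T/t\ge S/t=c^{\sigma/p-1}\ge2$.
Integrating over $[t,2t]$ gives $J\ge c^{\sigma-p}/C\ge1$. If
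$\kappa\le\sigma<\lambda$, then $T/t$ grows like
$\theta^{(n-2)(\lambda-\sigma)/D}$, up to a logarithmic factor when
$\sigma=\kappa$. As $\theta\to\infty$, the quantity $Q$ tends to $c^{-D/n}$ if
$\sigma>\kappa$, and to $2(\lambda-\kappa)/(pc)$ if $\sigma=\kappa$. So again
$T\ge2t$ and $J\ge1$.

Thus $\tau(\theta)$ is comparable with $t_1$. We also saw that $T\ge2t$ at
$t=ct_1$ and that $S\le t$ at $t=t_1$. It follows that $H_f(\ep r^2)$ and
$H_g(\ep r^2)$ are comparable with $h_1(r)$ and $h_2(r)$, respectively, for
each $\ep$. Theorem \ref{maininf} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonmono}]
Let $t_0=A_0=1$. For $j\ge1$ define
\[
t_j=t_{j-1}+jA_{j-1},\qquad A_j=A_{j-1}+j\Phi(t_j),\qquad
e_j=2^{-nj}A_j^{-n}.
\]
The open intervals $I_j$ with center $t_j$ and length $(e_j/A_j)^2$ are
disjoint. Let $f$ be continuous, with $f=1$ off their union,
$1\le f\le A_j$ on $I_j$, and $f(t_j)=A_j$. Then $f(t_j)\ge j\Phi(t_j)$.

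Let $(u,v)$ be a solution in $B_{2\ep}\setminus\{0\}$. Put
$\mu=(-\Delta u)\chi_{B_\ep}$ and $\nu=(-\Delta v)\chi_{B_\ep}$, and let
\[
\mu_j=\mu\chi_{\{v\in I_j\}},\qquad \nu_j=\nu\chi_{\{u\in I_j\}} .
\]
Constants $C$ may depend on the solution, but not on $j$ or on the radius $r$
introduced below.

\medskip
\emph{Step I.} We claim that
\begin{equation}\label{grad}
\int\mu_j|\nabla v|+\int\nu_j|\nabla u|\le Ce_j .
\end{equation}
By Lemma \ref{BL}, the distribution $-\Delta v$ is a nonnegative Radon measure
in $B_{2\ep}$. Let $\tilde v$ be a mollification of $v$, and let
$0\le\zeta\in C_c^\infty(B_{3\ep/2})$ equal $1$ in $B_\ep$. Put
$G(s)=\int_0^s\chi_{I_j}$, so that $0\le G\le|I_j|$. Integration by parts gives
\[
\int\zeta\chi_{I_j}(\tilde v)|\nabla\tilde v|^2
=\int G(\tilde v)\big(-\zeta\Delta\tilde v-\nabla\zeta\cdot\nabla\tilde v\big)
\le C|I_j| .
\]
By Fatou's lemma, $\int_{B_\ep\cap\{v\in I_j\}}|\nabla v|^2\le C|I_j|$. Since
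$\mu_j\le A_j$, the Cauchy--Schwarz inequality bounds the first integral in
\eqref{grad} by $CA_j|I_j|^{1/2}=Ce_j$. The second is treated in the same way.

\medskip
\emph{Step II.} We bound the integrals of $\mu_j$ and $\nu_j$ by means of a
Rellich--Pohozaev identity (compare \cite{M}). Fix $j$ and $0<r<\ep$, and
consider the bounded functions
\[
\mu'=\chi_{\{|x|>r\}}\sum_{k\ge j}\mu_k,\qquad
\nu'=\chi_{\{|x|>r\}}\sum_{k\ge j}\nu_k .
\]
By Lemma \ref{BL}, for $r<|x|<\ep$ we can write $v=N\nu'+v_1+v_2$. Here $v_1$
is the potential of a nonnegative measure carried by $\overline B_r$. The
function $v_2$ is the sum of a fixed harmonic function and the potential of
$\nu\chi_{\{|x|>r\}}-\nu'$, which takes values in $[0,A_{j-1}]$. The harmonic
function is $C^1$ up to $\partial B_\ep$, because $v$ and $N\nu$ are. Hence
\[
|v_2|+|x\cdot\nabla v_2|\le CA_{j-1}.
\]
Since $x\cdot(x-y)\ge\frac12|x-y|^2$ for $|y|\le|x|$, we also have
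\[
x\cdot\nabla v_1\le-\tfrac{n-2}2\,v_1 .
\]
The function $u$ has the analogous decomposition. Finally, Fubini's theorem and
the identity $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$ give
\[
\int\big(\mu'\,x\cdot\nabla N\nu'+\nu'\,x\cdot\nabla N\mu'\big)
=-\frac{n-2}2\int\big(\mu'N\nu'+\nu'N\mu'\big).
\]
Adding these relations, we obtain
\[
\frac{n-2}2\int(\mu'v+\nu'u)\le
-\int\big(\mu'\,x\cdot\nabla v+\nu'\,x\cdot\nabla u\big)
+CA_{j-1}\int(\mu'+\nu').
\]
Where $\mu'>0$ we have $v\ge t_j/2\ge jA_{j-1}/2$, and the same is true of $u$
where $\nu'>0$. So for large $j$ the last term can be absorbed on the left. By
\eqref{grad},
\[
\int(\mu'+\nu')\le C\sum_{k\ge j}e_k\le Ce_j .
\]
Letting $r\to0$ gives $\int(\mu_j+\nu_j)\le Ce_j$ for all large $j$, say for
$j\ge j_0$.

\medskip
\emph{Step III.} For $j\ge j_0$, Lemma \ref{lin3} gives
$N\mu_j\le Ce_j^{2/n}A_j^{1/p}\le C4^{-j}$. The function
$\mu-\sum_{j\ge j_0}\mu_j$ is bounded. Hence $N\mu$ is bounded, and
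$u=O(\Gamma)$ by Lemma \ref{BL}. The same argument applies to $v$.
\end{proof}

\appendix
\section{The Brezis--Lions representation}

We quote from \cite{BL} the following result, in the form given in
\cite[Lemma A.1]{GTV}.

\begin{lem}\label{BL}
Let $n\ge2$, and let $u\ge0$ be $C^2$ and superharmonic in
$B_{2\ep}\setminus\{0\}$. Then $\mu=(-\Delta u)\chi_{B_\ep}$ is integrable.
Moreover, there are a constant $a\ge0$ and a function $\eta$, harmonic in
$B_\ep$, such that
\[
u(x)=a\Gamma(|x|)+N\mu(x)+\eta(x)\quad\text{for }0<|x|<\ep .
\]
\end{lem}

\end{document}
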